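# Localised parabolic skein modules by cutting along faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Brown and Jordan that the localised quantum $A$-ideal of a triangulated knot complement is an elimination ideal in a quantum torus. Once the long edges are invertible, one Kauffman relation cuts any strand that crosses a face of the triangulation. Comparing cuts along two parallel copies of the faces shows that the result is independent of all choices. This determines the whole localised skein module, over any ground ring.

## 1 Introduction

A parabolic skein is an $\mathrm{SL}_2$ skein whose strands may pass through a surface defect and continue as oriented abelian strands. Brown and Jordan [BJ] place such a defect along the boundary of the complement of a knot $K$. For each ideal triangulation $\triangle$ they obtain a left ideal $\mathcal I_\triangle(K)$ in the quantum torus generated by the meridian and longitude, called the localised quantum $A$-ideal. Their main theorem computes this ideal by eliminating variables, as in Dimofte's quantisation of the gluing equations [Di].

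The proof in [BJ] combines excision for defect skein categories, monadic reconstruction, the cluster charts of [JLSS, Mu], and a rank count in a lattice with thirty generators per tetrahedron. In this paper we argue directly from the skein relations. The one result of skein theory that we need is that the Kauffman bracket module of a ball is free on crossingless matchings. Representation theory appears only in checking that our definitions agree with those of [BJ].

### 1.1 Main result

Let $\mathbb K$ be a commutative ring with an invertible element $q^{1/2}$. Generic $q$ is the case $\mathbb K=\mathbb C(q^{1/2})$. Let $\triangle$ have $n$ tetrahedra.

In Section 3 we describe a quantum torus $\mathbb W$ generated by the meridian $M$, the longitude $L$, thread monodromies $r_1,\dots,r_{2n}$ and edge ratios $Y_1,\dots,Y_{n-1}$. It is the torus $\mathbb W^{inv}_\triangle$ of [BJ], with the central puncture monodromies specialised as they are there. The left ideal $\mathcal I_{bulk}\subset\mathbb W$ is generated by one Kauffman relation for each tetrahedron. The right ideal $\mathcal I_{thr}$ is generated by the elements $r_i-c_i$, where we allow arbitrary units $c_i\in\mathbb K$.

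**Theorem 1.1** ([BJ, Theorem 1.6]). *For every ideal triangulation of a knot complement,*
$$\mathcal I_\triangle(K)=\mathbb K_q[M^{\pm1},L^{\pm1}]\cap(\mathcal I_{thr}+\mathcal I_{bulk}).$$

In [BJ] the left side is described both as a sum of annihilators of long edge skeins and as the annihilator of the empty skein in a localised module. We treat both descriptions. Section 2.3 specifies where the long edge skeins end in the first.

Theorem 1.1 follows from a computation of the skein module $\mathrm{Sk}^{loc}$ of the drilled knot complement, with the long edges inverted.

**Theorem 1.2.** *There is an isomorphism $\mathbb W/\mathcal I_{bulk}\cong\mathrm{Sk}^{loc}$ that sends $1$ to the empty skein and commutes with the left actions of $M$, $L$ and the $r_i$.*

The inverse map is built as follows. We cut a skein along the faces, so that its $\mathrm{SL}_2$ strands lie in the tetrahedra. There the Kauffman bracket expands it into monomials of $\mathbb W$. To compare two cuts, we perform both of them, along parallel copies of the faces. Any local move misses some copy of the faces, so the map respects all skein relations.

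### 1.2 Relation to other works

The statement, the framework and the plan of reducing to tetrahedra are due to [BJ], which contains the only earlier proof we know. Removing intersections with an arc by multiplying by that arc is Muller's device for surfaces [Mu]. Our cuts play the role of the splitting homomorphisms of [BW, Lê], which underlie the 3d quantum traces of [GY, PP, CK]. The comparison of two parallel cuts is an elementary form of the argument behind skein excision [Wa].

The description of abelian skeins by homology is due to Przytycki [Pr]. Twisted homology describes the Neumann–Zagier form in [DV], and our monomial diagrams are close to the oscillating curves of [MP]. In [BGJV], inverting a long edge is shown to produce a Weyl defect, and the sign change in our local system is the $\mathrm{SL}_2$ form of this. For rotation numbers in parabolic restriction, see [Gó].

### 1.3 Outline of paper

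Section 2 sets up parabolic skeins and their localisation. Section 3 constructs the map from the quantum torus. Section 4 constructs its inverse and proves both theorems.

## 2 Parabolic skeins

### 2.1 The drilled knot complement

The triangulation has $n$ edges. Let $N$ be the knot exterior with an open tubular neighbourhood of each edge removed. Its boundary is
$$\Sigma=D\cup C_1\cup\dots\cup C_n,$$
where $D$ is a torus with $2n$ holes and each *tube* $C_e\cong S^1\times[0,1]$ surrounds an edge. A *ruling* is an arc $\{p\}\times[0,1]$ of a tube.

The bipartite manifold $M_\triangle$ of [BJ] has $N$ as its $G$-region and $D$ as its defect. Its $T$-region is a collar on $D$, attached outside $N$. We draw $T$-strands as diagrams on $D$, viewed from outside $N$.

Each face of $\triangle$ meets $N$ in a hexagon $F$ whose sides are alternately rulings and arcs in $D$. Choose disjoint neighbourhoods $F\times[-1,1]$ in which every level $F\times\{s\}$ is again such a hexagon. We call these levels *walls*. A *system* of walls contains one wall for each face.

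A finite set of walls containing a system cuts $N$ into balls, which we call *blocks*. There are $n$ tetrahedra, and a prism between any two consecutive parallel walls. A block meets $D$ in four or three discs, its *corners*, and any two corners are joined by a *strip* of rulings. We number the corners of each tetrahedron $0,1,2,3$ and call the strips $02$ and $13$ its *diagonals*.

### 2.2 Skein relations

**Definition 2.1.** Let $R$ be a finite set of rulings. A *skein ending on $R$* is a pair $(\tau,u)$ of the following kind.

- $\tau$ is an unoriented framed tangle in $N$. Its endpoints, called *sources*, lie in the interior of $D$.
- $u$ is an oriented tangle diagram on $D$. One arc starts at each source, one arc finishes at each end of each ruling in $R$, and there are no other endpoints.

At a source, $\tau$ continues the arc of $u$ smoothly backwards, dipping into $N$ with the blackboard framing. The $\mathbb K$-module $\mathrm{Sk}(R)$ is spanned by these skeins, modulo isotopies of $(N,D)$ fixed near the tubes and the following relations.

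- **(G)** The Kauffman bracket relations hold for $\tau$, with smoothing coefficients $q^{\pm1/2}$ and loop value $-q-q^{-1}$.
- **(T)** If $u$ and $u'$ agree outside a disc containing no source, then
$$(\tau,u)=q^{(\mathrm{wr}(u)-\mathrm{wr}(u'))/2}\,(-q)^{\mathrm{rot}(u)-\mathrm{rot}(u')}\,(\tau,u').$$
Here $\mathrm{wr}$ is the sum of the crossing signs and $\mathrm{rot}$ is the number of anticlockwise turns of the tangent, both counted in the disc.
- **(B1)** A strand of $u$ may be moved over a source.
- **(B2)** A skein vanishes if $\tau$ has a *turnback*: an arc that, together with an arc in $D$, bounds a disc otherwise disjoint from $\tau$.

This is a Kauffman-type presentation as in [BJ, Lemma 3.2]. For completeness we derive it from the categorical definition. We give $\mathrm{Rep}_qT$ the pivotal structure for which pull-back to $\mathrm{Rep}_qB$ is pivotal, and evaluate $T$-strands by projecting them to the defect.

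**Lemma 2.2.** *For generic $q$, $\mathrm{Sk}(R)$ is the module of parabolic defect skeins in $M_\triangle$, transverse to the defect, with boundary condition given by the ends of $R$.*

*Proof.* Every colour is a summand of a sum of tensor powers of the vector representation $V$ or of the characters of weight $\pm1$. So it suffices to check, for these colours, that local diagrams modulo our relations map isomorphically onto the morphism spaces defining the skein theory.

In the $T$-region this is (T). In the $G$-region it is the fact that crossingless matchings give a basis of the intertwiners between tensor powers of $V$ [FK].

At the defect, with $m$ $G$-strands and net $T$-weight $k$, the morphisms are the highest weight vectors of weight $k$ in $V^{\otimes m}$. Relation (B1) holds by naturality of the half-braiding. Relation (B2) holds because the trivial representation has no vector of weight $2$. Our relations reduce every local diagram to crossingless ones, in which $k$ of the $m$ points run to the defect and the others are joined in pairs. These diagrams evaluate to a basis of the highest weight vectors of weight $k$ [FK]. ∎

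**Remark 2.3.** Relation (T) gives trivial circles the values $-q^{\pm1}$. These values are forced once sources may turn, because a curl can then slide through the defect. To use instead the ribbon normalisation, in which trivial $T$-circles equal $1$, fix a framing of the boundary torus, align the ends of $u$ with it, and divide by $(-q)^{\mathrm{rot}(u)}$. This only rescales skeins by units and does not affect our arguments.

### 2.3 Long edges and localisation

**Definition 2.4.** A *monomial diagram* is a link diagram $w$ on $\Sigma$ that meets the tubes in rulings and is oriented on $D$. We require that the two arcs adjoining each of its rulings either both point away from it or both point towards it. The ruling is then called *positive* or *negative* respectively.

A monomial diagram determines a skein, also written $w$, that ends on its negative rulings. To obtain it, erase the negative rulings and push each positive ruling into $N$, together with short pieces of the adjoining arcs.

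For a ruling $\ell$, let $A_\ell$ be the thin embedded loop formed by $\ell$, taken negative, and a neighbouring positive ruling. The side on which the neighbour lies is fixed once for each tube. As a skein, $A_\ell$ has a single $G$-strand following an edge of $\triangle$, and we call it a *long edge*.

For $\ell\notin R$, adding $A_\ell$ very close to $\ell$ defines a map $\mathrm{Sk}(R)\to\mathrm{Sk}(R\cup\{\ell\})$. These maps commute, and we set
$$\mathrm{Sk}^{loc}=\varinjlim_R\ \mathrm{Sk}(R).$$
Write $A_R\in\mathrm{Sk}(R)$ for the union of the $A_\ell$ with $\ell\in R$. It represents the empty skein in $\mathrm{Sk}^{loc}$.

A closed diagram on $D$ acts on $\mathrm{Sk}(R)$ by being drawn over $u$. This action commutes with adding long edges. In particular the meridian $M$, the longitude $L$ and the curves $r_1,\dots,r_{2n}$ parallel to $\partial D$ act invertibly. We have $LM=qML$, and the $r_i$ commute with $M$, $L$ and each other.

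Attaching the $T$-discs $M_{thr}$ of [BJ] sets each $r_i$ equal to a unit $c_i$. Accordingly we write $E_{thr}=E/\sum_i(r_i-c_i)E$ for any module $E$ on which the $r_i$ act.

**Definition 2.5.** The *localised quantum $A$-ideal* is
$$\mathcal I_\triangle(K)=\sum_R\mathrm{Ann}\big(A_R\in\mathrm{Sk}(R)_{thr}\big)\ \subset\ \mathbb K_q[M^{\pm1},L^{\pm1}].$$

The sum is a directed union, so $\mathcal I_\triangle(K)$ is also the annihilator of the empty skein in $\mathrm{Sk}^{loc}_{thr}$.

To compare with [BJ], put a gate at each end of each tube, between the tube and the curve $r_i$. If $R$ has $m_e$ rulings on $C_e$, then $\mathrm{Sk}(R)$ is the space of internal skeins of weight $m_e$ at both gates of $C_e$. Rotating the tubes shows that the annihilator of $A_R$ depends only on the numbers $m_e$. By (B2), parallel long edges absorb a Jones–Wenzl projector. So $A_R$ is the union of the long edges with labels $V(m_e)$, and Definition 2.5 is [BJ, Definition 1.5].

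The module $\mathrm{SkMod}^{loc}$ of [BJ, §1.3] is obtained by inverting the long edges, taking weight zero, and specialising the $r_i$. In weight zero the position of the gates is immaterial, since $T$-arcs between gates are invertible. With our gates, the long edges commute with $M$, $L$ and the $r_i$. Clearing denominators therefore shows that $f(M,L)$ kills the empty skein of $\mathrm{SkMod}^{loc}$ exactly when it kills some $A_R$ in $\mathrm{Sk}(R)_{thr}$. Thus both descriptions in [BJ] give the ideal of Definition 2.5.

**Remark 2.6.** We have read [BJ, Definition 1.5] in the manifold $M_{thr}\cup M_\triangle$ used in their proof, with the gates at the tubes. The choice matters. Suppose the tubes were filled in and $k>0$ strands were led to a gate on the boundary torus. A $T$-loop around that gate could be removed across the gate or across the rest of the torus, with scalars differing by $q^{\pm k}$. For generic $q$ the skein would vanish, and its annihilator would be the unit ideal.

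## 3 The quantum torus

### 3.1 Monomials

Let $\widetilde{\mathbb Z}$ be the local system on $\Sigma$ that is trivialised over $D$ and changes sign across each tube. Put $H=H_1(\Sigma;\widetilde{\mathbb Z})$. A monomial diagram $w$ is a cycle with these coefficients, and so has a class $[w]\in H$.

The pair $(\Sigma,D)$ gives an exact sequence
$$\mathbb Z^n\xrightarrow{\ \partial\ }H_1(D)\longrightarrow H\xrightarrow{\ \deg\ }\{k\in\mathbb Z^n:\textstyle\sum_e k_e=0\}\longrightarrow0.\tag{3.1}$$
Here $\deg$ counts positive minus negative rulings on each tube. The map $\partial$ sends a tube to the difference of its two boundary circles, both oriented as parts of $\partial D$. Since $D$ is connected, every class in $H$ is represented by a monomial diagram.

Let $\omega$ be the intersection form on $H$. If $v$ is drawn over $w$ and they share no ruling, then $\omega([v],[w])$ is the sum of the signs of their mutual crossings. We define $\mathbb W$ to be the algebra with basis $X^a$, for $a\in H$, and product
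$$X^aX^b=q^{\omega(a,b)/2}X^{a+b}.$$

We also need an integer rotation number. Take a nowhere zero vector field $\xi$ on the boundary torus of the knot exterior and restrict it to $D$. For $p\in\partial D$, let $\theta(p)\in\mathbb R/\mathbb Z$ be the angle from $\xi$ to the inward normal. This has the same degree on every boundary circle, and the rulings of a tube match its two circles with opposite orientations. So after a homotopy of $\xi$ we have $\theta(p)+\theta(p')=0$ whenever $p,p'$ are the ends of a ruling.

Take the arcs of $w$ normal to $\partial D$, and let $\mathrm{rot}(w)$ be the total turning of $w\cap D$ relative to $\xi$. An arc from $p$ to $p'$ contributes $\theta(p')-\theta(p)+\frac12$ modulo $\mathbb Z$. The number of arcs is twice the number of positive rulings. Hence $\mathrm{rot}(w)$ is an integer, and so it is constant under isotopy. Define
$$\nu(w)=q^{\mathrm{wr}(w)/2}(-q)^{\mathrm{rot}(w)},\qquad \mathrm{ev}(w)=\nu(w)X^{[w]}\in\mathbb W.$$

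Drawing $v$ over $w$ gives a diagram with value $\mathrm{ev}(v)\,\mathrm{ev}(w)$. We identify $M$, $L$ and the $r_i$ with their values. By (3.1), $\mathbb K_q[M^{\pm1},L^{\pm1}]$ embeds in $\mathbb W$. Moreover $\mathbb W$ is generated by $M$, $L$, the $r_i$, $n-1$ further monomials $Y_j$, and their inverses.

**Lemma 3.1.** *There is a linear map $\phi:\mathbb W\to\mathrm{Sk}^{loc}$ with $\phi(\mathrm{ev}(w))=w$ for every monomial diagram $w$. It commutes with the actions of $M$, $L$ and the $r_i$.*

*Proof.* We must show that $\nu(w)^{-1}w\in\mathrm{Sk}^{loc}$ depends only on $[w]$. The following moves preserve both this element and $[w]$.

1. Applying (T).
2. Sliding a positive ruling around its tube, with the adjoining arcs passing under everything they meet. This does not change the class of the skein. Passing another ruling creates two crossings of opposite signs, so $\nu$ is unchanged.
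3. Adding a long edge. The loop $A_\ell$ is null-homologous and has no crossings, and its two half-turns have opposite senses. So $\mathrm{ev}(A_\ell)=1$.

Suppose $[w]=[w']$. By move 3 we may assume that $w$ and $w'$ have the same negative rulings, and that each has a positive ruling on every tube. Since their degrees agree, move 2 gives them the same positive rulings.

Now $w-w'$ is a cycle in $D$ whose class lies in the image of $\partial$. Sliding a positive ruling once around $C_e$ changes that class by $\pm\partial C_e$. So we may assume it is zero.

Choose disjoint proper arcs that cut $D$ into a disc. Each has the same algebraic intersection number with $w$ as with $w'$. Using (T), cancel adjacent intersections of opposite sign until the diagrams agree near these arcs. A final use of (T), in the remaining disc, relates $w$ to $w'$.

The last assertion holds because $\mathrm{ev}$ is multiplicative. ∎

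### 3.2 The tetrahedron relation

**Lemma 3.2.** *For each tetrahedron $t$ there are monomials $z'_t,z''_t\in\mathbb W$ with the following property. Let a monomial diagram $w$ have a positive ruling in each diagonal of $t$. Then*
$$w=q^{1/2}w'+q^{-1/2}w'',\qquad \mathrm{ev}(w')=\mathrm{ev}(w)\,z'_t,\qquad \mathrm{ev}(w'')=\mathrm{ev}(w)\,z''_t,$$
*where $w'$ and $w''$ are monomial diagrams in which those two rulings have been replaced by positive rulings in non-diagonal strips of $t$. The first equality uses only moves inside $t$. The monomials do not depend on the system of walls bounding $t$.*

*Proof.* Fix a ruling in each of the six strips of $t$, outside the neighbourhoods of the faces. If one of these already belongs to $w$, we displace it slightly, which does not affect $\mathrm{ev}$. Slide the two given rulings to the fixed ones. Write $w=v\cup\gamma$, where $\gamma$ consists of these two rulings and short adjoining arcs.

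Push the two $G$-strands of $\gamma$ into the middle of $t$, deeper than all others, until they form a single crossing. Resolve it. One smoothing joins the corners as $01,23$ and the other as $03,12$. In each, move the new strands out to the fixed rulings, dragging their sources beneath $v$ and turning them to restore the blackboard framing. We obtain $w'=v\cup\gamma'$ and $w''=v\cup\gamma''$, where $\gamma'$ and $\gamma''$ are independent of $v$ and pass under it.

Let $\zeta\in H$ be the class of the cycle $\gamma'-\gamma$. Then $[w']=[w]+\zeta$, and $\mathrm{rot}(w')-\mathrm{rot}(w)$ is independent of $v$. The only crossings involving $v$ that change are those of $v$ over $\gamma$ or $\gamma'$. So $\mathrm{wr}(w')-\mathrm{wr}(w)$ equals $\omega([w],\zeta)$ plus an integer independent of $v$. Hence $\mathrm{ev}(w')=\mathrm{ev}(w)z'_t$, where $z'_t$ is a fixed unit times $X^\zeta$. The same argument gives $z''_t$. ∎

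**Definition 3.3.** Put $B_t=1-q^{1/2}z'_t-q^{-1/2}z''_t$, and
$$\mathcal I_{bulk}=\sum_t\mathbb W B_t,\qquad \mathcal I_{thr}=\sum_i(r_i-c_i)\mathbb W.$$

By adding two long edges, we can represent any class in $H$ by a diagram to which Lemma 3.2 applies. Therefore $\phi(\mathcal I_{bulk})=0$.

**Remark 3.4.** In [BJ, §4.1] the torus is presented by short edges, long edges and threads. These are the 1-cells of a cell structure on $\Sigma$ whose 2-cells are the gluing relations and the punctures. A monomial has weight zero exactly when it is a cycle with coefficients in $\widetilde{\mathbb Z}$, which recovers our indexing by $H$. Corollary 4.4 below identifies $\mathbb W$ with the localised skein algebra directly. The element $B_t$ is the Kauffman relation among the six long edges of $t$ from [BJ, §3.4], multiplied on the left by the inverse of its diagonal term.

## 4 The localised quantum $A$-ideal

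### 4.1 Building blocks

Let $\mathcal F$ be a finite set of walls containing a system. A skein $(\tau,u)$ *avoids* $\mathcal F$ if $\tau$ is disjoint from $\mathcal F$. No condition is placed on $u$. Let $\mathrm{Sk}_{\mathcal F}(R)$ be spanned by such skeins, modulo those isotopies and relations that move or alter $\tau$ only within the blocks.

We use Kauffman's basis theorem [KL]: the bracket module of a ball, with framed endpoints on a circle in its boundary, is free on the crossingless matchings of those points in a spanning disc.

**Lemma 4.1.**

(a) *The module $\mathrm{Sk}_{\mathcal F}(R)$ is spanned by monomial diagrams.*

(b) *If $\mathcal F$ is a system, there is a linear map $\Psi_{\mathcal F}:\mathrm{Sk}_{\mathcal F}(R)\to\mathbb W/\mathcal I_{bulk}$ that sends every monomial diagram $w$ avoiding $\mathcal F$ to $\mathrm{ev}(w)$.*

*Proof.* On the boundary of each block choose a circle that passes through the corners in order, along the strips between them. Given a skein, move the sources in each corner to a standard row on this circle. Let $\mathbf k$ record the lengths of the rows.

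Let $P_{\mathbf k}$ be the Kauffman module of the blocks with these endpoints, modulo tangles that cap off two adjacent points of a row. Let $Q_{\mathbf k}$ be the module of diagrams $u$ with these sources, modulo (T) and (B1). We claim that $(\tau,u)\mapsto\tau\otimes u$ defines an isomorphism
$$\mathrm{Sk}_{\mathcal F}(R)\cong\bigoplus_{\mathbf k}P_{\mathbf k}\otimes Q_{\mathbf k}.\tag{4.1}$$

Two ways of forming the rows differ by framed braids in the corners. These are generated by two moves.

- Exchanging adjacent sources inserts a crossing in $\tau$ and the opposite crossing in $u$. One smoothing of the first contains a cap, so the two factors are multiplied by $q^{\pm1/2}$ and $q^{\mp1/2}$.
- Turning a source once anticlockwise inserts a positive twist in $\tau$ and, after (B1), a clockwise negative curl in $u$. The two factors are multiplied by $-q^{3/2}$ and $q^{-1/2}(-q)^{-1}$.

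In both cases the scalars cancel, so $\tau\otimes u$ is well defined. It respects (G), (T) and (B1) by construction. It respects (B2) because we may move the ends of a turnback to adjacent positions. Reassembling the skein gives the inverse of (4.1).

By the basis theorem, $P_{\mathbf k}$ is free on the crossingless matchings that join no two points of one row. Such a matching consists of families of parallel chords between distinct corners, and it uses at most one diagonal of each tetrahedron. By moving and turning the sources, we can push each chord to a ruling of the corresponding strip, with the blackboard framing. Fix one way of doing so for each matching, using rulings outside $R$.

Then (4.1) becomes a direct sum over the matchings. Each summand is the module of monomial diagrams with the chosen positive rulings and with negative rulings $R$, modulo (T) and (B1). This proves (a).

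The map $\mathrm{ev}$ is well defined on each summand. It respects (T) by construction, and (B1) is an isotopy of diagrams when the pushed-in arcs are drawn as undercrossings. This defines $\Psi_{\mathcal F}$.

It remains to check the formula in (b) for all $w$. We induct on the number of positive rulings in diagonals. If no tetrahedron has them in both diagonals, slide all positive rulings within their strips to the chosen positions. This changes neither the skein nor $\mathrm{ev}$. Otherwise Lemma 3.2 and the induction hypothesis give
$$\Psi_{\mathcal F}(w)=q^{1/2}\mathrm{ev}(w')+q^{-1/2}\mathrm{ev}(w'')=\mathrm{ev}(w)-\mathrm{ev}(w)B_t,$$
and the last term lies in $\mathcal I_{bulk}$. ∎

**Corollary 4.2.** *Adding a long edge does not change $\Psi_{\mathcal F}$. If a skein $x$ avoids two disjoint systems $\mathcal F'$ and $\mathcal F''$, then $\Psi_{\mathcal F'}(x)=\Psi_{\mathcal F''}(x)$.*

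*Proof.* Both statements hold for monomial diagrams by Lemma 4.1(b). Apply Lemma 4.1(a), to $\mathcal F$ for the first and to $\mathcal F'\cup\mathcal F''$ for the second. ∎

### 4.2 Cutting

A *layer* is a union of slabs $F\times J_F$, one for each face, where $J_F\subset(-1,1)$ is a non-empty open interval of length at most $\frac12$. Any two layers are both disjoint from a third.

A *cut* of a skein $x$ in a layer $U$ is a sequence of moves supported in $U$ that turns $x$ into a linear combination $x'$ of skeins avoiding a system $\mathcal F\subset U$. The allowed moves are isotopies, relations and additions of long edges. We denote the cut by $(x',\mathcal F)$.

**Lemma 4.3.** *Every skein has a cut in every layer.*

*Proof.* Choose a system in the layer that is transverse to $\tau$ and misses the sources. Suppose $\tau$ meets one of its walls $F$ at a point $p$.

Add a long edge near $F$ and slide its $G$-strand into $F$, where it runs along one side of the hexagon. Drag the strand through $p$ along a path in $F$ that misses the other points of $\tau\cap F$, until it passes just beneath the new strand. Resolve this crossing.

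In each smoothing, the two halves of the old strand lie on opposite sides of $F$, and each is joined to one half of the new strand. Push each half of the new strand, with its source, to the side on which it is attached. Both resulting skeins meet $F$ in one point fewer than before. Now induct. ∎

### 4.3 Proof of the main result

*Proof of Theorem 1.2.* The map $\phi$ induces $\bar\phi:\mathbb W/\mathcal I_{bulk}\to\mathrm{Sk}^{loc}$. It sends $1$ to the empty skein and commutes with $M$, $L$ and the $r_i$. By Lemmas 4.3 and 4.1(a), monomial diagrams span $\mathrm{Sk}^{loc}$, so $\bar\phi$ is surjective.

We construct a left inverse. Given a skein $x$, choose a cut $(x',\mathcal F')$ and put
$$\Psi(x)=\Psi_{\mathcal F'}(x').$$

*Independence of the cut.* Let $(x',\mathcal F')$ and $(x'',\mathcal F'')$ be cuts in disjoint layers $U'$ and $U''$. They have disjoint supports, so we can perform both. The result $y$ avoids both systems. It is obtained from $x'$ by moves in $U''$, which is disjoint from $\mathcal F'$. It is obtained from $x''$ by moves in $U'$, which is disjoint from $\mathcal F''$. By Corollary 4.2,
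$$\Psi_{\mathcal F'}(x')=\Psi_{\mathcal F'}(y)=\Psi_{\mathcal F''}(y)=\Psi_{\mathcal F''}(x'').$$
Two arbitrary cuts can each be compared with a cut in a third layer disjoint from both.

*Invariance.* By subdividing time and using a partition of unity, any isotopy is a composite of isotopies supported in small balls or half-balls. After an isotopy, each relation also takes place in such a small set. This set is disjoint from some layer $U$, and the same is true of an added long edge.

The skeins involved in the move agree in $U$, so we may cut them all in the same way there. The move then takes place away from the resulting system $\mathcal F$, and $\Psi_{\mathcal F}$ respects it. Thus $\Psi$ is a linear map $\mathrm{Sk}^{loc}\to\mathbb W/\mathcal I_{bulk}$.

Finally, a monomial diagram $w$ already avoids some system of walls, so $\Psi(w)=\mathrm{ev}(w)$. Hence $\Psi\bar\phi$ is the identity. ∎

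*Proof of Theorem 1.1.* Dividing both sides of Theorem 1.2 by the images of the operators $r_i-c_i$ gives
$$\mathrm{Sk}^{loc}_{thr}\cong\mathbb W/(\mathcal I_{thr}+\mathcal I_{bulk}).$$
Since $M$ and $L$ commute with the $r_i$, this is an isomorphism of left $\mathbb K_q[M^{\pm1},L^{\pm1}]$-modules. The annihilator of the empty skein on the left is $\mathcal I_\triangle(K)$. The annihilator of $1$ on the right is $\mathbb K_q[M^{\pm1},L^{\pm1}]\cap(\mathcal I_{thr}+\mathcal I_{bulk})$. ∎

The same proof shows that our torus is the one arising from the boundary surface in [BJ].

**Corollary 4.4.** *The weight zero part of the parabolic skein algebra of $\Sigma$, localised at the long edges, is $\mathbb W$.*

*Proof.* Skeins in the bipartite collar $\Sigma\times I$ are those whose tangle $\tau$ is confined to a thin neighbourhood of the tubes. This neighbourhood consists of $n$ solid tori. In place of the faces, take one meridian disc in each, with a ruling as one side.

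Every block now has two corners and one strip, so there are no diagonals. Lemma 4.1 therefore holds with $\mathbb W$ in place of $\mathbb W/\mathcal I_{bulk}$, and the rest of the proof of Theorem 1.2 is unchanged. The resulting isomorphism respects products because $\mathrm{ev}$ is multiplicative. ∎
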